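\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Simple Whittaker modules over quantized Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the universal nondegenerate Whittaker module over a quantized Kac--Moody algebra of infinite type is simple. In indefinite type it is always simple. In affine type, twisted or untwisted, it is simple at level $k$ exactly when $q^{k+h^\vee}$ is not a root of unity. We then allow arbitrary Whittaker characters. We classify the simple quotients of the universal module whenever no affine component of the support of the character has one of these exceptional levels, and we realize each quotient inside the linear dual of a Verma module.
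\end{abstract}

\maketitle

\section{Introduction}

This paper extends the simplicity and classification theorems for Whittaker modules to quantized enveloping algebras of symmetrizable Kac--Moody algebras. We first recall what is known.

For a complex semisimple Lie algebra, Kostant proved that the module induced from a nondegenerate character of a maximal nilpotent subalgebra becomes simple once a central character is fixed \cite{Ko}. McDowell and Mili\v{c}i\'c--Soergel classified the simple Whittaker modules for arbitrary characters \cite{McD,MS}. The enveloping algebra of an infinite-dimensional Kac--Moody algebra has too small a center for these arguments. Nondegenerate Whittaker modules were treated in type $A_1^{(1)}$ by Adamovi\'c--L\"u--Zhao \cite{ALZ}, and in type $A_n^{(1)}$ by Chen--Ge--Li--Wang \cite{CGLW}.

The positive part of a quantized enveloping algebra $U$ usually has no nondegenerate characters. Sevostyanov observed that multiplying its generators by suitable Cartan elements gives a subalgebra $N$ which does have them \cite{S1}. He used this to deform Kostant's theory over $\C[[\hbar]]$ in finite type \cite{S2}. For a numerical parameter $q$, the cases of $\mf{sl}_2$ and $\mf{sl}_3$ were studied in \cite{O,GLX}. In affine type, Etingof studied Whittaker functions at the critical level \cite{E}, and Futorny--Tantubay recently constructed simple imaginary Whittaker modules, which are induced from Heisenberg subalgebras \cite{FT}. To our knowledge, the analogue of Kostant's simplicity theorem has remained open for quantized Kac--Moody algebras of infinite type. One difficulty is that even the quantum Casimir operator is unavailable: it is an infinite series which does not terminate on a nondegenerate Whittaker vector.

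We settle this question. Throughout, $q\in\C$ is transcendental.\footnote{We assume this in order to quote \cite{L,CP1,CP2} as they are stated. Our own arguments need only that $q$ is not a root of unity.} Let $Q(\kappa,\eta)$ be the universal Whittaker module (Definition \ref{def:universal}). Here $\eta$ is a character of $N$, and $\kappa$ is a character of the central torus of the Levi subalgebra on which $\eta$ is supported. If $U$ is affine and $\eta$ is nondegenerate, $\kappa$ specifies the value $q^k$ of the canonical central element.

\begin{theorem*}[Theorems \ref{thm:simple} and \ref{thm:resonant}]
Suppose that the Cartan matrix is indecomposable and $\eta$ is nondegenerate.
\begin{enumerate}
\item In indefinite type, $Q(\kappa,\eta)$ is simple for every $\kappa$.
\item In affine type, $Q(\kappa,\eta)$ is simple if $q^{k+h^\vee}$ is not a root of unity, where $h^\vee$ is the dual Coxeter number. Otherwise it has uncountably many pairwise nonisomorphic simple quotients.
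\end{enumerate}
\end{theorem*}

Thus the critical level is one of infinitely many exceptional levels, which we call \emph{resonant}. We prove simplicity by pairing $Q(\kappa,\eta)$ with all Verma modules at once. This embeds its space of Whittaker vectors in a ring of Laurent polynomials invariant under an infinite Weyl group. The theorem leads to two classification results.
\begin{enumerate}
\item Away from resonant levels, a simple nondegenerate Whittaker module is determined by $\kappa$ and by the values of $\eta$ modulo powers of $q$ (Corollary \ref{cor:nondegenerate}).
\item For arbitrary $\eta$ and nonresonant $\kappa$, every simple quotient of $Q(\kappa,\eta)$ embeds in the dual of a Verma module. These quotients correspond to the orbits of a finite group on a torus, and only the finite type components of the support of $\eta$ contribute parameters (Theorem \ref{thm:classification}).
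\end{enumerate}

\begin{remark}
Whittaker vectors in duals of Verma modules go back to Kostant \cite{Ko}, and Batra--Mazorchuk construct simple Whittaker modules in a similar way for Lie algebras with triangular decomposition \cite{BM}. Proposition \ref{prop:pairing} is a quantum version of the pairing and simple submodule constructions of Brown--Romanov \cite[\S\S5--6]{BR}. The trace construction in Section \ref{sec:resonant} is that of Drinfeld and Reshetikhin \cite{Dr}. It was carried out at the critical level in \cite{RS,DE} and applied to Whittaker functions in \cite{E}. Proposition \ref{prop:finite} is the counterpart for numerical $q$ of the finite type theory of \cite{Ko,S2}; we prove it because the classification needs it. At resonant levels we do not classify all simple quotients of $Q(\kappa,\eta)$.
\end{remark}

Section \ref{sec:prelim} fixes conventions and defines the universal modules. Section \ref{sec:pairings} pairs them with Verma modules and establishes a Weyl group symmetry. Section \ref{sec:simple} proves simplicity at nonresonant levels, and Section \ref{sec:resonant} proves the converse. Section \ref{sec:finite} treats finite type. Section \ref{sec:classification} combines these results for arbitrary characters.

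\section*{Index of Notation}
\begin{itemize}[leftmargin=*]
\item $C=(a_{ij})_{i,j\in I}$ Cartan matrix, $W$ its Weyl group
\item $\Lambda\supset\Lambda_+$ root lattice and its positive cone
\item $Y$ Cartan lattice, with coroots $h_i$ and fundamental coweights $\varpi_i$
\item $J\subset I$ support of $\eta$, and $Y_J=\{h\in Y:\alpha_j(h)=0\text{ for all }j\in J\}$
\item $\T_\kappa$ characters of $Y$ extending $\kappa$, and $S$ its coordinate ring
\item $Q=Q(\kappa,\eta)$ universal Whittaker module, with generator $w$
\item $\pi:Q\to S$ constant term
\item $R(\lambda)$ radical of the pairing with $M(\lambda)$, and $L(\lambda,\eta)=Q/R(\lambda)$
\item $G$ group of symmetries of $S$ (Definition \ref{def:G})
\end{itemize}

\section{Algebraic Preliminaries}\label{sec:prelim}

This section collects the facts about $U$ that we use and introduces the modules that we study.

\subsection{Quantized enveloping algebras}
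Let $C=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, possibly decomposable, and let $d_i$ be positive integers with $d_ia_{ij}=d_ja_{ji}$. Fix a free abelian group $Y$ of finite rank, elements $h_i,\varpi_i\in Y$, and $\alpha_i\in\Hom(Y,\Z)$ such that
\[
\alpha_j(h_i)=a_{ij},\qquad \alpha_j(\varpi_i)=\delta_{ij}.
\]
Put $\Lambda=\bigoplus\Z\alpha_i$, $\Lambda_+=\bigoplus\Z_{\geq0}\alpha_i$ and $(\alpha_i,\alpha_j)=d_ia_{ij}$. For $\beta=\sum b_i\alpha_i$, put $\nu(\beta)=\sum b_id_ih_i$ and $(\rho,\beta)=\sum b_id_i$.

The $\C$-algebra $U=U(C,Y)$ is generated by $E_i,F_i$ and the group algebra $U^0=\bigoplus_{h\in Y}\C K_h$. Its relations are the quantum Serre relations and
\[
K_hE_i=q^{\alpha_i(h)}E_iK_h,\quad K_hF_i=q^{-\alpha_i(h)}F_iK_h,\quad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\]
Here $q_i=q^{d_i}$, $K_\beta=K_{\nu(\beta)}$ and $K_i=K_{\alpha_i}$. We have $U=U^-\otimes U^0\otimes U^+$, and we write $U^\pm_\beta$ for the part of $U^\pm$ of weight $\pm\beta$. We need two standard facts.

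First \cite[1.2.13, 1.2.15, 3.1.6]{L}, there are maps $r_i,r_i':U^-_\beta\to U^-_{\beta-\alpha_i}$ with
\begin{equation}\label{eq:commutator}
[E_i,y]=\frac{K_ir_i(y)-r_i'(y)K_i^{-1}}{q_i-q_i^{-1}}\qquad(y\in U^-).
\end{equation}
On a monomial, $r_i$ (resp.\ $r_i'$) deletes one letter $F_i$ in all possible ways, with coefficient $q^{(\alpha_i,\beta')}$, where $\beta'$ is the degree of the letters to its left (resp.\ right). In particular $r_ir_j'=r_j'r_i$. If $\beta\neq0$ and $y\in U^-_\beta$ is killed by every $r_i$, then $y=0$.

Second \cite[Thm.\ 4.1.2]{L}, the quasi-$R$-matrix $\Theta\in\prod_\beta U^-_\beta\otimes U^+_\beta$ has $\Theta_0=1$ and satisfies
\begin{equation}\label{eq:theta}
(E_i\otimes1+K_i\otimes E_i)\,\Theta=\Theta\,(E_i\otimes1+K_i^{-1}\otimes E_i).
\end{equation}

Since $U$ has countable dimension, every endomorphism of a simple $U$-module is a scalar.

\subsection{Universal Whittaker modules}
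Fix $\gamma_i\in Y$ for $i\in I$, and let $N$ be the subalgebra generated by the $e_i=K_{-\gamma_i}E_i$. Then $U=U^-\otimes U^0\otimes N$. Let $\eta:N\to\C$ be an algebra homomorphism. Put $\eta_i=\eta(e_i)$ and $J=\{i:\eta_i\neq0\}$. We call $\eta$ \emph{nondegenerate} if $J=I$. A vector $v$ in a $U$-module is a \emph{Whittaker vector} (of type $\eta$) if $N$ acts on it by $\eta$, that is, if $E_iv=\eta_iK_{\gamma_i}v$ for all $i$.

Put $c_{ij}=\alpha_j(\gamma_i)-\alpha_i(\gamma_j)$. If $v$ is a Whittaker vector, then $E_iE_j=q^{c_{ij}}E_jE_i$ on $U^0v$. By the Serre relations and the $q$-binomial theorem, scalars $\eta_i$ with support $J$ define a character exactly when
\begin{equation}\label{eq:cij}
c_{ij}\in\{d_i(a_{ij}+2m):0\leq m\leq-a_{ij}\}\quad\text{for all distinct }i,j\in J.
\end{equation}
This is Sevostyanov's computation \cite[\S1]{S1}. Any antisymmetric integer matrix $(c_{ij})$ arises from some $\gamma_i$. Taking $c_{ij}=\pm(\alpha_i,\alpha_j)$ shows that nondegenerate characters occur for every $C$.

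\begin{definition}\label{def:universal}
For a character $\kappa:Y_J\to\C^\times$, the \emph{universal Whittaker module} $Q=Q(\kappa,\eta)$ is generated by a vector $w$ subject to the relations
\[
e_iw=\eta_iw\quad(i\in I),\qquad K_hw=\kappa(h)w\quad(h\in Y_J).
\]
\end{definition}

Let $S=U^0/(K_h-\kappa(h):h\in Y_J)$. This is the Laurent polynomial ring in the $K_{\varpi_j}$, $j\in J$, and its characters form the set $\T_\kappa=\{\lambda\in\Hom(Y,\C^\times):\lambda|_{Y_J}=\kappa\}$. The module $Q$ is induced from a character of the subalgebra $\C[Y_J]N$, so $y\otimes s\mapsto ysw$ identifies $U^-\otimes S$ with $Q$. Write $Q_\beta=U^-_\beta\otimes S$. The \emph{constant term} $\pi:Q\to Q_0=S$ is the projection along the other $Q_\beta$. It is $U^0$-linear with kernel $\sum F_iQ$. For $y\in U^-_\beta$ we have
\begin{equation}\label{eq:action}
e_i\,yK_hw=\eta_iq^{\beta(\gamma_i)-\alpha_i(h)}\,yK_hw+K_{-\gamma_i}[E_i,y]K_hw,
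\end{equation}
and the last term lies in $Q_{\beta-\alpha_i}$.

\begin{lemma}\label{lem:existence}
Every nonzero subquotient of $Q$ contains a nonzero Whittaker vector of type $\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:action} and induction on the height of $\beta$, each vector of $Q$ lies in a finite-dimensional $N$-submodule whose composition factors are characters $e_i\mapsto q^{n_i}\eta_i$ with $n_i\in\Z$. So a nonzero subquotient contains a nonzero vector $v$ on which $N$ acts by such a character. Then $K_hv$ has type $\eta$ for $h=\sum n_i\varpi_i$.
\end{proof}

\begin{definition}
Let $\delta$ be the minimal positive imaginary root of an affine connected component of $J$. Then $\nu(\delta)\in Y_J$, and we put
\[
p=\big(q^{(\rho,\delta)}\kappa(\nu(\delta))\big)^2 .
\]
We call $\kappa$ \emph{resonant} if $p$ is a root of unity for some affine component of $J$.
\end{definition}

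We have $\nu(\delta)=m\,c$ for a positive integer $m$, where $c=\sum a_i^\vee h_i$ is the canonical central element of the component. If $\kappa(c)=q^k$, then $p=(q^{k+h^\vee})^{2m}$. So this is the condition stated in the introduction.

\section{Pairings with Verma modules}\label{sec:pairings}

Here we attach a simple quotient of $Q$ to each $\lambda\in\T_\kappa$. A rank one computation then shows that this quotient is unchanged when $\lambda$ is reflected.

Let $\tau$ be the antiautomorphism of $U$ which exchanges $E_i$ and $F_i$ and fixes $U^0$. Let $M(\lambda)$ be the Verma module with generator $v_\lambda$, so that $E_iv_\lambda=0$ and $K_hv_\lambda=\lambda(h)v_\lambda$. Its linear dual $M(\lambda)^*$ is a $U$-module through $\tau$. For $\lambda\in\T_\kappa$, the functional $\lambda\circ\pi$ kills $F_iQ$ and $(K_h-\lambda(h))Q$. Hence
\[
\langle v,uv_\lambda\rangle=\lambda\big(\pi(\tau(u)v)\big)\qquad(v\in Q,\ u\in U)
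\]
is a well-defined contravariant pairing, and it gives a $U$-module map $Q\to M(\lambda)^*$. The kernel $R(\lambda)$ of this map is the largest submodule of $Q$ killed by $\lambda\circ\pi$. Note that $w\notin R(\lambda)$. Put $L(\lambda,\eta)=Q/R(\lambda)$.

\begin{proposition}\label{prop:pairing}
Let $\lambda,\lambda'\in\T_\kappa$.
\begin{enumerate}[label=(\roman*)]
\item The module $L(\lambda,\eta)$ is simple.
\item We have $L(\lambda,\eta)\cong L(\lambda',\eta)$ if and only if $R(\lambda)=R(\lambda')$.
\item If $v\in Q$ is a Whittaker vector, then $v\equiv\lambda(\pi(v))\,w$ modulo $R(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $M(\lambda)=\tau(N)v_\lambda$, a Whittaker vector in $M(\lambda)^*$ is determined by its value on $v_\lambda$. So every Whittaker vector in $L(\lambda,\eta)$ is a multiple of the image of $w$. This gives (iii), and with Lemma \ref{lem:existence} it gives (i). It also shows that the annihilator of the image of $w$ depends only on the isomorphism class of $L(\lambda,\eta)$, which proves (ii).
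\end{proof}

For $j\in J$, let $S_j\subset S$ be the subalgebra generated by $q_jK_j+q_j^{-1}K_j^{-1}$ and the $K_h$ with $\alpha_j(h)=0$.

\begin{lemma}\label{lem:rankone}
Let $P\subset Q$ be a submodule and $j\in J$. Then the ideal $\pi(P)\subset S$ is generated by elements of $S_j$.
\end{lemma}

\begin{proof}
Let $U_j$ be generated by $U^0$, $E_j$ and $F_j$. Let $\mc Z_j$ be its central subalgebra generated by the $K_h$ with $\alpha_j(h)=0$ and
\[
\Omega_j=(q_j-q_j^{-1})^2F_jE_j+q_jK_j+q_j^{-1}K_j^{-1}.
\]
The projection of $Q$ onto $U_jw=\bigoplus_nQ_{n\alpha_j}$ along the other $Q_\beta$ is $U_j$-linear. So the image $P'$ of $P$ is a $U_j$-submodule of $U_jw$, and $\pi(P')=\pi(P)$.

The vector $\Omega_jK_hw$ is congruent modulo $U^0w$ to a multiple of $F_jK_{h+\gamma_j}w$, and this multiple is nonzero because $\eta_j\neq0$. Hence $\mc Z_jU^0w$ is stable under $F_j$, and
\[
U_jw=\mc Z_jU^0w=\sum_{m\in\Z}K_{m\varpi_j}\mc Z_jw .
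\]
The element $e_j$ acts on the $m$th summand by $q^{-m}\eta_j$. These scalars are distinct, so $P'=\sum_mK_{m\varpi_j}(P'\cap\mc Z_jw)$. Finally $\pi(\mc Z_jw)=S_j$, because $\pi(\Omega_jv)=(q_jK_j+q_j^{-1}K_j^{-1})\pi(v)$ for all $v\in Q$.
\end{proof}

\begin{definition}\label{def:G}
For $j\in J$, choose a primitive $2d_j$th root of unity $\zeta_j$. Define automorphisms of $S$ by
\[
s_j(K_h)=K_h\,(qK_{h_j})^{-\alpha_j(h)},\qquad t_j(K_h)=\zeta_j^{\alpha_j(h)}K_h .
\]
Let $G$ be the group generated by all $s_j$ and $t_j$. It acts on $S$ and on $\T_\kappa$.
\end{definition}

\begin{corollary}\label{cor:symmetry}
We have $R(g\lambda)=R(\lambda)$ for $g\in G$ and $\lambda\in\T_\kappa$. The constant term of every Whittaker vector in $Q$ lies in $S^G$.
\end{corollary}

\begin{proof}
The automorphism $s_j$ inverts $q_jK_j$, and $t_j$ fixes it. So both fix $S_j$ pointwise, and $\pi(R(\lambda))$ is $G$-stable by Lemma \ref{lem:rankone}. This ideal is killed by $\lambda$, hence by $g\lambda$. Thus $R(\lambda)\subset R(g\lambda)$, and equality follows by symmetry. If $v$ is a Whittaker vector, Proposition \ref{prop:pairing}(iii) now gives $\lambda(\pi(v))=(g\lambda)(\pi(v))$ for all $\lambda$.
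\end{proof}

\section{Simplicity at nonresonant levels}\label{sec:simple}

Throughout this section, $C$ is indecomposable of affine or indefinite type, and $\eta$ is nondegenerate. We show that for nonresonant $\kappa$ a Whittaker vector is determined by its constant term (Lemma \ref{lem:injective}), and that this term is a scalar (Lemma \ref{lem:invariants}). The first lemma is the usual Casimir condition on singular vectors, for which we give a direct proof.

\begin{lemma}\label{lem:casimir}
Let $\beta\neq0$ and $0\neq y\in U^-_\beta$. If $E_iyv_\lambda=0$ for all $i$, then $\lambda(K_\beta)^2=q^{(\beta,\beta)-2(\rho,\beta)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:commutator}, $r_i'(y)=\epsilon_ir_i(y)$ with $\epsilon_i=\lambda(K_i)^2q^{2d_i-(\alpha_i,\beta)}$. When $\alpha_{i_1}+\dots+\alpha_{i_n}=\beta$, put $\phi(i_1,\dots,i_n)=r_{i_1}\cdots r_{i_n}(y)\in\C$. Since $r_i'$ commutes with each $r_j$ and agrees with $r_i$ on $U^-_{\alpha_i}$, we have
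\[
\epsilon_{i_n}\phi(i_1,\dots,i_n)=r'_{i_n}r_{i_1}\cdots r_{i_{n-1}}(y)=\phi(i_n,i_1,\dots,i_{n-1}).
\]
Some value of $\phi$ is nonzero because $y\neq0$. Rotating that sequence $n$ times gives $\epsilon_{i_1}\cdots\epsilon_{i_n}=1$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:injective}
If $\kappa$ is nonresonant and $v\in Q$ is a Whittaker vector with $\pi(v)=0$, then $v=0$.
\end{lemma}

\begin{proof}
Suppose $v\neq0$. Choose $\beta$ of minimal height such that the component $\sum_ay_a\otimes f_a$ of $v$ in $Q_\beta=U^-_\beta\otimes S$ is nonzero. Then $\beta\neq0$. By \eqref{eq:action}, the component of the equation $e_iv=\eta_iv$ in $Q_{\beta-\alpha_i}$ says that $\sum_a[E_i,y_a]f_aw=0$. Therefore, for each $\lambda\in\T_\kappa$, the vector $\sum_a\lambda(f_a)y_av_\lambda\in M(\lambda)$ is killed by all $E_i$. It is nonzero for $\lambda$ in a dense open set, so Lemma \ref{lem:casimir} gives
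\[
K_\beta^2=q^{(\beta,\beta)-2(\rho,\beta)}\quad\text{in }S.
\]
In particular $\nu(\beta)\in Y_I$, that is, $(\alpha_i,\beta)=0$ for all $i$. As $\beta\in\Lambda_+$ is nonzero, $C$ is affine and $\beta=n\delta$ with $n\geq1$ \cite[Thm.\ 4.3]{Kac}. The displayed equation becomes $p^n=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:invariants}
If $\kappa$ is nonresonant, then $S^G=\C$.
\end{lemma}

\begin{proof}
The units of $S$ are the nonzero multiples of monomials. Those with finite $G$-orbit form a $G$-stable subgroup $\Gamma$. Suppose that $S^G$ contains a nonconstant element. Its terms are permuted by $G$, so $\Gamma$ contains some $K_h$ with $h\notin Y_I$.

Put $u_i=qK_{h_i}$. Whenever $K_h\in\Gamma$, we have $u_i^{\alpha_i(h)}=K_h/s_i(K_h)\in\Gamma$. Since the Dynkin diagram is connected, there is an $m\geq1$ with $u_i^m\in\Gamma$ for all $i$.

Hence the images $\bar h_i$ of the $h_i$ in $(Y/Y_I)\otimes\mathbb R$ have finite $W$-orbits. So $W$ acts on their span through a finite group, and it preserves an inner product there. The $i$th simple reflection acts as the orthogonal reflection in $\bar h_i$, which gives $a_{ji}=2\langle\bar h_j,\bar h_i\rangle/\langle\bar h_i,\bar h_i\rangle$. Thus $C$ has a positive semidefinite symmetrization, and it is affine \cite[Lem.\ 4.5]{Kac}.

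Define a homomorphism $\psi$ from the abstract coroot lattice $\bigoplus\Z\alpha_i^\vee$ to $S^\times$ by $\psi(\alpha_i^\vee)=u_i$. It intertwines the simple reflections with the $s_i$. There are infinitely many real coroots, and $\psi^m$ takes finitely many values on them. So $\psi(\xi)=1$ for some $\xi\neq0$. Such a $\xi$ is killed by every simple root. Writing $\delta=\sum\delta_i\alpha_i$, we see that $\xi$ is a rational multiple of $\xi_0=\sum\delta_id_i\alpha_i^\vee$. Hence $p=\psi(\xi_0)^2$ is a root of unity, a contradiction.
\end{proof}

\begin{theorem}\label{thm:simple}
Let $C$ be indecomposable of affine or indefinite type, $\eta$ nondegenerate, and $\kappa$ nonresonant. Then $Q(\kappa,\eta)$ is simple.
\end{theorem}

\begin{proof}
A nonzero submodule contains a nonzero Whittaker vector $v$ by Lemma \ref{lem:existence}. Corollary \ref{cor:symmetry} and Lemma \ref{lem:invariants} show that $\pi(v)$ is a scalar. Lemma \ref{lem:injective}, applied to $v-\pi(v)w$, gives $v=\pi(v)w$. So the submodule contains $w$.
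\end{proof}

\begin{corollary}\label{cor:nondegenerate}
Let $V$ be a simple module with a nonzero Whittaker vector of nondegenerate type $\eta$. Then $Y_I$ acts on $V$ by a character $\kappa$. If $\kappa$ is nonresonant, which is automatic in indefinite type, then $V\cong Q(\kappa,\eta)$. In that case, for nondegenerate $\eta'$, we have $V\cong Q(\kappa',\eta')$ if and only if $\kappa'=\kappa$ and $\eta_i'\in q^{\Z}\eta_i$ for all $i$.
\end{corollary}

\begin{proof}
The $K_h$ with $h\in Y_I$ are central, so they act by scalars and $V$ is a quotient of some $Q(\kappa,\eta)$. Now apply Theorem \ref{thm:simple}. By \eqref{eq:action}, the eigenvalues of $e_i$ on $V$ lie in $q^\Z\eta_i$. Conversely, every $\eta'$ with $\eta_i'\in q^\Z\eta_i$ is the type of some $K_hw$.
\end{proof}

\section{Whittaker vectors at resonant levels}\label{sec:resonant}

In this section $C$ is indecomposable and affine, $\eta$ is nondegenerate, and $p^\ell=1$ for some $\ell\geq1$. We construct a Whittaker vector with nonscalar constant term by taking a trace over one period of a loop module.

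\begin{lemma}\label{lem:periodic}
There is a $U$-module $X=\bigoplus_{\mu\in\Lambda}X_\mu$, with $K_h$ acting on $X_\mu$ by $q^{\mu(h)}$, which has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each $X_\mu$ is finite-dimensional, the weights of $X$ lie in finitely many cosets of $\Z\delta$, and each $F_i$ acts nilpotently.
\item There is a linear automorphism $z$ of $X$ which commutes with all $E_i$ and $F_i$ and satisfies $zX_\mu=X_{\mu+\ell\delta}$.
\item There is a weight $\mu_0\notin\Z\delta$ such that $X_{\mu_0+m\delta}\neq0$ exactly when $\ell$ divides $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\in I$ be the vertex omitted in the Drinfeld presentation, so that $\alpha_0$ has coefficient $1$ in $\delta$. Let $U'$ be generated by the $E_i$, $F_i$ and $K_i^{\pm1}$. We use the classification of Chari--Pressley \cite{CP1,CP2}. The finite-dimensional simple $U'$-modules of type $1$ correspond to tuples $(P_i(u))_{i\neq0}$ of polynomials with constant term $1$. On such a module $K_\delta$ acts as $1$, the highest weight space for the vertices $i\neq0$ is a line, and the coordinates of the highest weight are fixed positive multiples of the $\deg P_i$. Twisting by $E_0\mapsto aE_0$, $F_0\mapsto a^{-1}F_0$ rescales the variable of each $P_i$ by an integer power of $a$.

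Let $V$ correspond to $P_i=(1-u^\ell)^n$ for all $i$. Choose $n\geq1$ so that the highest weight $\mu_0\neq0$ lies in $\Lambda_0=\bigoplus_{i\neq0}\Z\alpha_i$. Then $V=\bigoplus_{\mu\in\Lambda_0}V_\mu$. Let $\zeta$ be a primitive $\ell$th root of unity. Since $V$ is isomorphic to its twist by $\zeta$, there is an invertible operator $D$ on $V$ with
\[
DE_0=\zeta E_0D,\qquad DF_0=\zeta^{-1}F_0D,
\]
which commutes with the other generators. Normalize $D$ to be $1$ on $V_{\mu_0}$. Then $D^\ell=1$ by Schur's lemma. For $\mu\in\Lambda_0$ and $m\in\Z$, put
\[
X_{\mu+m\delta}=\{v\in V_\mu:Dv=\zeta^mv\}.
\]
The operators $E_i$ and $F_i$ of $V$ make the external direct sum of these spaces a $U$-module. Take $z$ to be given by the identity maps $X_\mu\to X_{\mu+\ell\delta}$.
\end{proof}

Let $\mc E_\beta$ be the finite-dimensional space of operators on $X$ which commute with $z$ and lower weights by $\beta$. Recall that $Q_0=U^0w$ is stable under $U^0$ and $U^+$.

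\begin{lemma}\label{lem:B}
There is a finite sum $B=\sum_\beta B_\beta$, with $B_\beta\in U^+_\beta\otimes\mc E_\beta$ and $B_0=1$, such that for all $i$,
\begin{equation}\label{eq:B}
(E_i\otimes K_i+1\otimes E_i)\,B=B\,(E_i\otimes K_i^{-1}+1\otimes E_i)\quad\text{on }Q_0\otimes X.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mc A=\bigoplus\mc A_\beta$ be the algebra with generators $x_i$ and relations $x_ix_j=q^{c_{ij}}x_jx_i$. By \eqref{eq:cij}, $E_i\mapsto x_i$ defines a surjection $U^+\to\mc A$, and $U^+$ acts on $Q_0$ through it. So it suffices to solve \eqref{eq:B} with $\mc A$ as the first tensor factor. Exchanging the factors in \eqref{eq:theta} gives a formal solution
\[
\widehat B=\sum_\beta x^\beta\otimes y_\beta,\qquad y_\beta\in U^-_\beta,\quad y_0=1.
\]
Here $x^\beta=\prod_ix_i^{b_i}$ for $\beta=\sum b_i\alpha_i$, with factors in increasing order for a chosen total order on $I$.

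Suppose first that the order can be chosen so that $c_{ij}=(\alpha_i,\alpha_j)$ whenever $j<i$; compare \cite[\S5]{E}. By \eqref{eq:commutator}, the terms of \eqref{eq:B} containing $K_i$ give
\[
r_i(y_\beta)=(q_i^{-1}-q_i)\,q^{\sum_{j<i}b_j(\alpha_i,\alpha_j)}\,y_{\beta-\alpha_i}.
\]
These equations determine the $y_\beta$, and they are solved by the ordered products
\[
y_\beta=\prod_{i}\ \prod_{k=1}^{b_i}\frac{(q_i^{-1}-q_i)F_i}{1+q_i^2+\dots+q_i^{2k-2}}.
\]
Each $F_i$ is nilpotent on $X$, so only finitely many $y_\beta$ act nontrivially, and we take $B=\widehat B$.

Suppose now that there is no such order. Unless $C$ has type $A_1^{(1)}$, each edge of the Dynkin diagram has $a_{ij}=-1$ or $a_{ji}=-1$. Then \eqref{eq:cij} forces $c_{ij}=\pm(\alpha_i,\alpha_j)$, and the signs orient the diagram. The orientation must contain a cycle, so $C$ has type $A_n^{(1)}$ and is oriented cyclically. In type $A_1^{(1)}$ the only remaining possibility is $c_{01}=0$. In both cases $\sum_jc_{ij}=0$ for all $i$, so $x^\delta$ is central in $\mc A$.

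Put $\xi=x^{\ell\delta}\otimes z^{-1}$. By Lemma \ref{lem:periodic}, the spaces
\[
\mc R=\bigoplus_{\beta\in\Lambda_+}\mc A_\beta\otimes\mc E_\beta,\qquad \mc R'=\bigoplus_{i\in I}\bigoplus_{\beta\in\Lambda_+}\mc A_\beta\otimes\mc E_{\beta-\alpha_i}
\]
are free $\C[\xi]$-modules of finite rank. The finite solutions of \eqref{eq:B} form the kernel $\mc K$ of a $\C[\xi]$-linear map $\mc R\to\mc R'$. Since $\C[[\xi]]$ is flat over $\C[\xi]$, the formal solution $\widehat B$ lies in $\mc K\otimes_{\C[\xi]}\C[[\xi]]$. Hence some $B\in\mc K$ is congruent to $\widehat B$ modulo $\xi$, and this $B$ has $B_0=1$.
\end{proof}

Let $H$ act on $Q\otimes X_\mu$ by $K_\mu^{-1}\otimes1$, and put
\[
\mc L=\Theta HBH:\ Q_0\otimes X\longrightarrow\prod_\mu Q\otimes X_\mu .
\]
Because $B$ is a finite sum, each block $\mc L_{\mu,\mu'}$ is an element of $U\otimes\Hom(X_{\mu'},X_\mu)$. Its first factor has weight $\mu'-\mu$. Put $T_\mu=\tr_{X_\mu}\mc L_{\mu,\mu}\in U$.

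Replacing $\mu$ by $\mu+\ell\delta$ multiplies each of the two factors $H$ by $K_\delta^{-\ell}$. So it multiplies the action of $q^{-2(\rho,\mu)}T_\mu$ on $Q$ by $p^{-\ell}=1$. We may therefore define an operator on $Q$ by the finite sum
\begin{equation}\label{eq:trace}
T=\sum_{\mu\in\Lambda/\Z\ell\delta}q^{-2(\rho,\mu)}T_\mu .
\end{equation}

\begin{lemma}\label{lem:trace}
The vector $Tw$ is a Whittaker vector, and
\begin{equation}\label{eq:character}
\pi(Tw)=\sum_{\mu\in\Lambda/\Z\ell\delta}\dim X_\mu\ q^{-2(\rho,\mu)}K_\mu^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$. From the definition of $H$,
\begin{align*}
H(E_i\otimes1+K_i\otimes E_i)&=(E_i\otimes K_i^{-1}+1\otimes E_i)H,\\
H(E_i\otimes K_i+1\otimes E_i)&=(E_i\otimes1+K_i^{-1}\otimes E_i)H.
\end{align*}
Together with \eqref{eq:B} and \eqref{eq:theta}, these show that $\mc L$ commutes with $E_i\otimes1+K_i\otimes E_i$ on $Q_0\otimes X$. Put $T'_\mu=\tr_{X_\mu}\big(\mc L_{\mu,\mu+\alpha_i}(1\otimes E_i)\big)$, an element of $U$ of weight $\alpha_i$. The trace of the $(\mu,\mu)$ block of the commutation relation is
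\[
T_\mu E_i-E_iT_\mu=K_iT'_{\mu-\alpha_i}-T'_\mu K_i=(q_i^2T'_{\mu-\alpha_i}-T'_\mu)K_i\quad\text{on }Q_0.
\]
Multiply by $q^{-2(\rho,\mu)}$ and sum over $\Lambda/\Z\ell\delta$. The operators $q^{-2(\rho,\mu)}T'_\mu$ are periodic for the same reason as before, and $q_i^2q^{-2(\rho,\mu)}=q^{-2(\rho,\mu-\alpha_i)}$. So the right side sums to zero. As $T$ has weight zero, we obtain $E_iTw=TE_iw=\eta_iK_{\gamma_i}Tw$. Only $\Theta_0$ and $B_0$ contribute to $\pi(T_\mu w)$, which gives \eqref{eq:character}.
\end{proof}

\begin{theorem}\label{thm:resonant}
Let $C$ be indecomposable and affine, $\eta$ nondegenerate, and $\kappa$ resonant. Then the simple quotients $L(\lambda,\eta)$ of $Q(\kappa,\eta)$ fall into uncountably many isomorphism classes.
\end{theorem}

\begin{proof}
The monomials $K_\mu^{-2}$ and $K_{\mu'}^{-2}$ are proportional in $S$ only if $\mu-\mu'\in\Z\delta$. By Lemma \ref{lem:periodic}(iii), the nonconstant monomial $K_{\mu_0}^{-2}$ therefore has a nonzero coefficient in \eqref{eq:character}. So $\pi(Tw)$ takes uncountably many values on $\T_\kappa$. By Proposition \ref{prop:pairing}(ii) and (iii), its value at $\lambda$ depends only on the isomorphism class of $L(\lambda,\eta)$.
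\end{proof}

\section{Whittaker modules in finite type}\label{sec:finite}

In this section $C$ has finite type and $\eta$ is nondegenerate. We show that every simple quotient of $Q$ pairs with a Verma module.

The character $\kappa$ extends to a character of $Y$ which is trivial on all $h_i$. Rescaling the $K_h$ by this extension identifies $U/(K_h-\kappa(h):h\in Y_I)$ with $U(C,Y/Y_I)$, compatibly with $G$. So we assume that $Y=\bigoplus\Z\varpi_i$ and $S=U^0$. The map $2\nu$ extends to an isomorphism from the weight lattice onto $Y'=\bigoplus2d_i\Z\varpi_i$. The invariants of all the $t_j$ form the subalgebra $S'=\C[Y']$. We identify $S'$ with the group algebra of the weight lattice by $e^\mu=q^{2(\rho,\mu)}K_\mu^2$. Then $s_j$ acts on $S'$ as the usual reflection. Hence $G$ is finite, $A=S^G$ equals $(S')^W$, and $S$ has rank $|W|\prod_i2d_i$ over $A$.

Apply \eqref{eq:trace} to a finite-dimensional module $X$, summing over all weights and taking $B$ to be $\Theta$ with its factors exchanged. This gives the central element of Drinfeld and Reshetikhin \cite{Dr}; see also \cite[(3.1)]{E}. Let $z_i$ be the element obtained from the dual of the $i$th fundamental module. By \eqref{eq:character}, $\pi(z_iw)$ is the $i$th fundamental character. So $z\mapsto\pi(zw)$ identifies $Z=\C[z_i:i\in I]$ with $A$.

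Let $N^-=\bigoplus N^-_\beta$ be the subalgebra generated by the $F_iK_{\gamma_i}$. Multiplication identifies $N^-_\beta\otimes S$ with $Q_\beta$.

\begin{lemma}\label{lem:free}
The module $Q$ is free of finite rank over $N^-\otimes Z$.
\end{lemma}

\begin{proof}
Let $\Pi_i$ be the convex hull of $W\cdot2d_i\varpi_i$. The terms of $z_i$ lie in the spaces $U^-_\beta K_{\mu-\beta}^{-1}U^+_\beta K_\mu^{-1}$, where $\mu$ and $\mu-\beta$ are weights of $X$. Such a term sends $w$ into $N^-_\beta K_mw$, where $m$ is the midpoint of $-2\nu(\mu)$ and $-2\nu(\mu-\beta)$. Hence
\[
z_iw=\sum_{m\in Y\cap\Pi_i}n_mK_mw,\qquad n_m\in N^-,
\]
and $n_m$ is a nonzero scalar when $m$ is a vertex of $\Pi_i$.

Write each $h\in Y$ as $\sigma h^+$, with $h^+$ dominant and $\sigma\in W$ of minimal length. Minimality means that $\sigma\alpha_i>0$ whenever $\alpha_i(h^+)=0$. Call $h$ \emph{reduced} if, for every $i$,
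\[
\alpha_i(h^+)<2d_i\ \text{ when }\sigma\alpha_i>0,\qquad\alpha_i(h^+)\leq2d_i\ \text{ when }\sigma\alpha_i<0.
\]
There are $|W|\prod_i2d_i$ reduced elements; they are a variant of Steinberg's basis \cite{St}. We claim that the vectors $K_hw$ with $h$ reduced generate $Q$.

Suppose that $h$ violates the condition at $i$. Put $k^+=h^+-2d_i\varpi_i$ and $k=\sigma k^+$. Then $k^+$ is dominant, and $\sigma$ is minimal in its coset modulo the stabilizer $W_{k^+}$. The vector $z_iK_kw$ is an $N^-$-combination of the $K_{k+m}w$ with $m\in\Pi_i$, in which $K_hw$ has a nonzero scalar coefficient. For a $W$-invariant Euclidean norm we have $|k+m|\leq|h|$. Equality requires $m$ to be a vertex maximizing the inner product with $k$, and then $k+m=\sigma\sigma'h^+$ with $\sigma'\in W_{k^+}$. If this element is not $h$, its minimal Weyl group element is longer than $\sigma$, since $W_{h^+}\subset W_{k^+}$. The claim follows by induction on $|h|$ and descending induction on the length of $\sigma$.

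Applying $\pi$, we see that the reduced $K_h$ generate $S$ over $A$. Their number is the rank of $S$, so they form a basis. A nontrivial relation among the $K_hw$ over $N^-\otimes Z$ would give, in a component $Q_\beta$ of minimal height, a nontrivial relation among the $K_h$ over $A$. So there is none.
\end{proof}

\begin{lemma}\label{lem:descent}
For every submodule $P\subset Q$, the ideal $\pi(P)$ is generated by elements of $A$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rankone}, $\pi(P)$ is stable under every $S_j$-linear operator on $S$. Stability under the $t_j$ shows that it is generated by $\mf a=\pi(P)\cap S'$. Averaging over $\langle t_j\rangle$ and then applying
\[
f\longmapsto\frac{f-e^{-\alpha_j}s_j(f)}{1-e^{-\alpha_j}}
\]
is also $S_j$-linear. Thus $\mf a$ is stable under the Demazure operators of $S'$. Their composite along a reduced word for the longest element is the Weyl character operator $\partial:S'\to A$ \cite{De}. The $A$-module $S'$ is free, and the form $\partial(fg)$ on it is perfect \cite[\S1.6]{KL}. If $(g_a)$ and $(g^a)$ are dual bases, each $f\in\mf a$ equals $\sum_a\partial(fg_a)g^a$, and $\partial(fg_a)\in\mf a\cap A$.
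\end{proof}

\begin{proposition}\label{prop:finite}
Let $C$ have finite type and let $\eta$ be nondegenerate. Then $\lambda\mapsto L(\lambda,\eta)$ induces a bijection from $\T_\kappa/G$ to the isomorphism classes of simple quotients of $Q(\kappa,\eta)$.
\end{proposition}

\begin{proof}
The maximal ideals $\mf m$ of $Z\cong A$ correspond to the $G$-orbits $O\subset\T_\kappa$. Every simple quotient of $Q$ is killed by a unique $\mf m$. By Proposition \ref{prop:pairing}(iii), $L(\lambda,\eta)$ is a quotient of $V=Q/\mf mQ$ for $\lambda\in O$. It therefore suffices to show that the kernel of $V\to L(\lambda,\eta)$ is zero.

Let $\mf n$ be the augmentation ideal of $N^-$, so that $\mf nQ=\ker\pi$. The ideal $\pi(R(\lambda))$ is proper and contains $\mf m$, so it equals $\mf mS$ by Lemma \ref{lem:descent}. Hence the kernel lies in $\mf nV$. Suppose that it is nonzero. By Lemma \ref{lem:existence}, it contains a nonzero submodule $V'$ generated by a Whittaker vector. Since $\mf m$ kills $V'$, we have $V'\cong Q/P$ with $P\supset\mf mQ$.

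By Lemma \ref{lem:free}, $V$ is free of finite rank over $N^-$. In particular $\bigcap_n\mf n^nV=0$, so $V'/\mf nV'=S/\pi(P)$ is nonzero. Lemma \ref{lem:descent} gives $V'/\mf nV'=S/\mf mS$. Thus every element of $O$ is a weight of $V'/\mf nV'$.

The algebra $N^-$ is noetherian, being a graded twist of the noetherian algebra $U^-$ \cite[\S1]{DK}. It is generated in height one, so its extended Rees algebra with respect to $\mf n$ is a polynomial ring over $N^-$ in one central variable. The Artin--Rees lemma therefore applies, and $V'\cap\mf n^nV\subset\mf nV'$ for some $n$. So $V'/\mf nV'$ is a $U^0$-subquotient of $\mf nV/\mf n^nV$. The weights of the latter have the form $q^{-\beta}\lambda'$, with $\lambda'\in O$ and $0\neq\beta\in\Lambda_+$.

Every element of the finite set $O$ thus has this form. Iterating, we find a nonzero $\beta\in\Lambda_+$ for which $q^\beta$ is the trivial character of $Y$. This is impossible.
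\end{proof}

\section{Classification for arbitrary characters}\label{sec:classification}

We finish by removing the restrictions on $C$ and $\eta$. Write $J=J_0\sqcup J_1\sqcup\dots\sqcup J_m$, where $J_0$ is the union of the connected components of finite type and $J_1,\dots,J_m$ are the remaining components. The subalgebra $\C[K_{\varpi_j}^{\pm1}:j\in J_0]$ of $S$ is stable under $s_j$ and $t_j$ for $j\in J_0$. These generate a finite group $G_0$ of automorphisms of it. For $\lambda\in\T_\kappa$, let $\lambda_0\in(\C^\times)^{J_0}$ be the restriction of $\lambda$ to this subalgebra.

\begin{theorem}\label{thm:classification}
Let $C$ be any symmetrizable generalized Cartan matrix, $\eta$ any character of $N$, and $\kappa$ a nonresonant character of $Y_J$.
\begin{enumerate}[label=(\roman*)]
\item Every simple quotient of $Q(\kappa,\eta)$ is isomorphic to $L(\lambda,\eta)$ for some $\lambda\in\T_\kappa$.
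\item We have $L(\lambda,\eta)\cong L(\lambda',\eta)$ if and only if $\lambda_0'\in G_0\lambda_0$.
\end{enumerate}
Thus the simple quotients are parametrized by $(\C^\times)^{J_0}/G_0$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:pairing}, we must show that every proper submodule of $Q$ lies in some $R(\lambda)$, and that $R(\lambda)=R(\lambda')$ exactly when $\lambda_0'\in G_0\lambda_0$.

We first reduce to $J=I$. Let $U_J$ be generated by $U^0$ and the $E_j,F_j$ with $j\in J$. Its universal Whittaker module is $Q^J=U_Jw$, the sum of the $Q_\beta$ with $\beta$ supported on $J$. Denote the corresponding radicals by $R^J(\lambda)$. The group $Y_J$ acts on $Q_\beta$ by $q^{-\beta}\kappa$, and it contains $\varpi_i$ for each $i\notin J$. So every submodule $P\subset Q$ is a sum of $Y_J$-eigenspaces, and its $\kappa$-eigenspace is $P\cap Q^J$. Hence $\pi(P)=\pi(P\cap Q^J)$, and
\[
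P\subset R(\lambda)\iff P\cap Q^J\subset R^J(\lambda).
\]
If $P$ is proper, so is $P\cap Q^J$. For $i\notin J$ the element $E_i$ kills $Q^J$. So $U^-R^J(\lambda)$ is a submodule whose $\kappa$-eigenspace is $R^J(\lambda)$, and therefore $R(\lambda)\cap Q^J=R^J(\lambda)$. Both assertions for $Q$ now follow from those for $Q^J$.

Assume from now on that $J=I$. For $i\in J_a$, put $\gamma_i'=\sum_{j\notin J_a}\alpha_j(\gamma_i)\varpi_j$. By \eqref{eq:cij}, $c_{ij}=0$ when $i$ and $j$ lie in different components. Hence $\alpha_j(\gamma_i')=\alpha_i(\gamma_j')$ for all $i$ and $j$, and the assignment
\[
E_i\mapsto K_{-\gamma_i'}E_i,\qquad F_i\mapsto F_iK_{\gamma_i'},\qquad K_h\mapsto K_h
\]
preserves the relations of $U$. Twisting $Q$ by this automorphism replaces $\gamma_i$ with $\gamma_i-\gamma_i'$, and it changes neither the submodules nor $\pi$. So we may assume that, for $i\in J_a$, the element $\gamma_i$ lies in
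\[
Y^{(a)}=Y_I\oplus\bigoplus_{j\in J_a}\Z\varpi_j .
\]
This lattice also contains $h_i$.

Let $U^{(a)}$ be the quantized enveloping algebra attached to $J_a$ and $Y^{(a)}$. After imposing $K_h=\kappa(h)$ for $h\in Y_I$ in each algebra, $U$ becomes the tensor product of the $U^{(a)}$. Accordingly
\[
Q=Q^{(0)}\otimes Q^{(1)}\otimes\dots\otimes Q^{(m)},
\]
where the factors are universal nondegenerate Whittaker modules, and $\pi$ is the tensor product of their constant terms. For $a\geq1$, Theorem \ref{thm:simple} shows that $Q^{(a)}$ is simple, and so its endomorphisms are scalars. By the Jacobson density theorem, the submodules of $Q$ are exactly the spaces $P^{(0)}\otimes Q^{(1)}\otimes\dots\otimes Q^{(m)}$, with $P^{(0)}$ a submodule of $Q^{(0)}$. Under this correspondence $R(\lambda)$ corresponds to the radical of $Q^{(0)}$ at $\lambda_0$. Proposition \ref{prop:finite} and its proof show that these radicals are the maximal submodules of $Q^{(0)}$, and that they are indexed by the $G_0$-orbits. If $J_0$ is empty, then $Q^{(0)}=\C$ and this is immediate.
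\end{proof}

\end{document}
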